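\documentclass[a4paper, reqno, 12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\BN}{\mathbb N}
\newcommand{\kk}{\mathbf k}
\newcommand{\CB}{\mathcal B}
\newcommand{\CR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\supp}{supp}

\begin{document}

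\title{Opposed Bruhat intervals in all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine when a totally nonnegative flag is opposite to a totally nonpositive flag, for any symmetrizable Kac-Moody root datum. The answer is given by a growth diagram with entries in the Weyl group, which computes the generic relative position of two Richardson varieties. This gives a combinatorial characterization of the opposed Bruhat intervals of Barkley and Karp, who obtained one for $SL_n$. As a by-product, we show that opposition depends only on the Coxeter group and has a duality which exchanges the lower ends of the two intervals.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Totally nonnegative flags}
Let $G$ be a split real reductive group with Weyl group $W$. In \cite{Lu2}, Lusztig introduced the totally nonnegative part $\CB_{\ge 0}$ of its flag manifold. Rietsch \cite{Ri1} proved that $\CB_{\ge0}$ is a union of cells $\CB_{v,w}(\BR_{>0})$, one for each Bruhat interval $[v,w]$ in $W$. Marsh and Rietsch \cite{MR} gave coordinates on these cells, and Galashin, Karp and Lam \cite{GKL} proved that they form a regular CW complex.

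Bao and He \cite{BH} constructed the cells $\CB_{v,w}(K)$ for any symmetrizable Kac-Moody root datum and any semifield $K$. Their method rests on the positivity of canonical bases. Each simple reflection in the Marsh-Rietsch coordinates is applied to a vector on which it acts without signs. So the formulas are subtraction-free, and they can be moved from one semifield to another.

\subsection{Opposed Bruhat intervals}
The Chevalley involution $B\mapsto B^\perp$ carries totally nonnegative Borel subgroups to totally nonpositive ones. For $SL_n$, it sends a flag to its orthogonal complement. A totally positive Borel subgroup and a totally negative one are always opposite. Their intersections form Lusztig's space of totally positive maximal tori.

Barkley and Karp \cite{BK} studied the closure of this space. On the boundary, $B$ and $B'^\perp$ need not be opposite. They showed that whether they are depends only on the cells containing $B$ and $B'$. This defines a relation on the Bruhat intervals of $W$, which they call \emph{opposition}. They characterized it combinatorially for $SL_n$. To our knowledge, no characterization for a general Weyl group was known.

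For $SL_n$, one may argue with Pl\"ucker coordinates. Two intervals are opposed exactly when their images meet in every maximal parabolic quotient of $W$. Equivalently, their polytopes meet for every fundamental weight. Neither test is valid in general. In type $D_4$, the first condition is not necessary and the second is not sufficient (see \S\ref{sec:examples}).

\subsection{Main results}\label{sec:main}
Let $W$ be the Weyl group of a symmetrizable Kac-Moody root datum. Let $v\le w$ and $v'\le w'$ in $W$. Choose reduced expressions $w=s_{i_1}\cdots s_{i_n}$ and $w'=s_{j_1}\cdots s_{j_m}$. Set
\begin{equation}\label{eq:sub}
v_{(n)}=v,\qquad v_{(a-1)}=\min\{v_{(a)},\,v_{(a)}s_{i_a}\},
\end{equation}
and define $v'_{(m)},\dots,v'_{(0)}$ in the same way. Then $v_{(0)}=v'_{(0)}=1$.

\begin{definition}
The \emph{growth diagram} of the two intervals is the array $(u_{a,b})$, where $0\le a\le n$ and $0\le b\le m$, given by $u_{a,0}=v_{(a)}$, $u_{0,b}=(v'_{(b)})^{-1}$ and
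\begin{equation}\label{eq:rule}
u_{a,b}=\min\Big(\{u_{a-1,b},\;u_{a-1,b}\,s_{i_a}\}\cap\{u_{a,b-1},\;s_{j_b}u_{a,b-1}\}\Big).
\end{equation}
\end{definition}

The intersection is nonempty. Indeed, by induction $u_{a-1,b}=x\,u_{a-1,b-1}$ and $u_{a,b-1}=u_{a-1,b-1}\,y$ with $x\in\{1,s_{j_b}\}$ and $y\in\{1,s_{i_a}\}$, and it contains $x\,u_{a-1,b-1}\,y$.

We write $\pos(B,B')\in W$ for the relative position of $B$ and $B'^\perp$, normalized so that $\pos(B,B')=1$ means that they are opposite. The support $\supp(u)$ of $u\in W$ is the set of indices occurring in a reduced expression of $u$. Our main theorem is the following.

\begin{theorem}[See Theorems \ref{thm:generic} and \ref{thm:support}]\label{thm:main}
Let $u=u_{n,m}$ be the last entry of the growth diagram.
\begin{enumerate}
\item (Generic position) If $B$ and $B'$ are generic points of the complex Richardson varieties of $[v,w]$ and $[v',w']$, then $\pos(B,B')=u$. In particular, $u$ does not depend on the reduced expressions.
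\item (Support) Let $K$ be a semifield contained in a field. For all $B\in\CB_{v,w}(K)$ and $B'\in\CB_{v',w'}(K)$, the element $\pos(B,B')$ has the same support as $u$.
\item (Opposition) The intervals $[v,w]$ and $[v',w']$ are opposed if and only if $u=1$.
\end{enumerate}
\end{theorem}

Thus opposition is decided by $\ell(w)\ell(w')$ applications of a local rule in $W$. Part (2) cannot be improved to an equality of positions; see Example \ref{ex:A2}.

\subsection{Applications}
The theorem and its proof have the following consequences.
\begin{itemize}
\item Partial flag manifolds: the images of $B$ and $B'^\perp$ in the partial flag manifolds of type $J$ are opposite if and only if $u\in W_J$ (Corollary \ref{cor:parabolic}).
\item Langlands duality: opposition depends only on the Coxeter group. The spaces of opposite pairs for a reductive group and for its dual are homeomorphic (Corollary \ref{cor:dual}).
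\item Obstructions: if a nonnegative and a nonpositive Borel subalgebra are not opposite, then their nilradicals have a nonzero common element in $\fn^+$ or in $\fn^-$ (Proposition \ref{prop:obstruction}).
\end{itemize}
We also obtain a symmetry that is not visible in the definition.

\begin{prop}[See \S\ref{sec:duality}]\label{prop:flip}
The intervals $[v,w]$ and $[v',w']$ are opposed if and only if $v'\le w$, $v\le w'$, and the intervals $[v'^{-1},w^{-1}]$ and $[v^{-1},w'^{-1}]$ are opposed.
\end{prop}

\subsection{The strategy}
Opposition is detected by pairing the two flags in the fundamental representations. In section \ref{sec:3}, we use the method of \cite{BH} to show that these pairings are polynomials with nonnegative coefficients in the Marsh-Rietsch coordinates. So they vanish at one positive point only if they vanish identically. This extends the reduction of \cite{BK} to Kac-Moody root data and to semifields. It also allows us to replace positive points by generic complex points.

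In section \ref{sec:4}, we truncate both reduced expressions, as in the Chamber Ansatz of \cite{MR,BH}, and compare all pairs of truncated flags. The Birkhoff decomposition determines each relative position from its two neighbours, except in one case, where it leaves two possibilities. One would like to choose the more generic one. The difficulty is that the last step of a Marsh-Rietsch product may have no free parameter, so a coincidence could be forced by the earlier steps.

We exclude this by an infinitesimal argument. At a generic pair, the intersection of the two nilradicals is conormal to both Richardson varieties. We deduce that it splits along $\fn^+\oplus\fn^-$. A forced coincidence would produce an element that does not split.

Growth diagrams are due to Fomin \cite{Fo}. The idea of computing the generic relative position of two varieties of flags goes back to Steinberg \cite{St}, who treated components of Springer fibres in type $A$. Van Leeuwen \cite{vL} described that computation by local rules. The varieties and the rule considered here are different.

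The applications and some examples are given in section \ref{sec:5}.

\section{Flag manifolds of Kac-Moody type}

\subsection{Kac-Moody algebras and groups}
We refer to \cite{Kac,Ku1} for the facts in this subsection. Fix a symmetrizable generalized Cartan matrix with index set $I$. Let $\fg=\fn^-\oplus\mathfrak h\oplus\fn^+$ be the complex Kac-Moody algebra, with Chevalley generators $e_i,f_i$, simple roots $\alpha_i$ and root spaces $\fg_\gamma$. Put $\fb^\pm=\mathfrak h\oplus\fn^\pm$ and $Q^+=\sum_i\BN\alpha_i$. The algebra $\fg$ has a nondegenerate invariant form $(\ ,\ )$, and the orthogonal of $\fb^\pm$ is $\fn^\pm$.

For a field $\kk$ of characteristic $0$, let $G(\kk)$ be the simply connected minimal Kac-Moody group. We write $G$ when the field is clear. It has Borel subgroups $B^\pm$, unipotent subgroups $U^\pm$, and elements $x_i(c)=\exp(ce_i)$ and $y_i(c)=\exp(cf_i)$. We put $\dot s_i=x_i(-1)y_i(1)x_i(-1)$, and define $\dot w$ by any reduced expression of $w$.

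Let $g\mapsto g^T$ be the anti-automorphism which fixes the torus and exchanges $x_i(c)$ with $y_i(c)$. The \emph{Chevalley involution} is $\theta(g)=(g^T)^{-1}$. It exchanges $B^+$ with $B^-$ and fixes each $\dot w$. We also write $\theta$ for the corresponding automorphism of $\fg$.

We have the Bruhat and Birkhoff decompositions
\[
G=\bigsqcup_{u\in W}B^+\dot uB^+=\bigsqcup_{u\in W}B^-\dot uB^+ .
\]
If $p$ lies in the minimal parabolic subgroup $B^+\sqcup B^+\dot s_iB^+$, then
\begin{equation}\label{eq:tits}
\begin{aligned}
B^-\dot uB^+\,p&\subset B^-\dot uB^+\cup B^-\dot u\dot s_iB^+,\\
p^T\,B^-\dot uB^+&\subset B^-\dot uB^+\cup B^-\dot s_i\dot uB^+ .
\end{aligned}
\end{equation}

For a dominant weight $\lambda$, let $V(\lambda)$ be the irreducible module with highest weight vector $\eta_\lambda$. It has a symmetric form with $\langle\eta_\lambda,\eta_\lambda\rangle=1$ and $\langle g\xi,\xi'\rangle=\langle\xi,g^T\xi'\rangle$. We denote the fundamental weights by $\omega_i$. If $\lambda$ is regular, the stabilizer of the line through $\eta_\lambda$ is $B^+$ in $G$, and is $\fb^+$ in $\fg$.

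\subsection{Relative position}
Let $\CB=G/B^+$. For $B=gB^+$, put $B^\perp=\theta(g)B^-\in G/B^-$.

\begin{definition}
Let $B=gB^+$ and $B'=g'B^+$. We define $\pos(B,B')$ to be the element $u\in W$ with $g'^Tg\in B^-\dot uB^+$. We say that $B$ is \emph{opposite} to $B'^\perp$ if $u=1$.
\end{definition}

Note that $\pos(B',B)=\pos(B,B')^{-1}$. Moreover, $\pos(B,B')=u$ means that $B$ lies in the orbit of $\theta(g')\dot uB^+$ under the stabilizer $\theta(g')B^-\theta(g')^{-1}$ of $B'^\perp$.

If $\pos(B,B')=u$, then $g'^Tg\,\eta_\lambda$ is a nonzero vector of weight $u\lambda$ plus vectors of lower weights. Since $u\omega_i=\omega_i$ if and only if $i\notin\supp(u)$, we get
\begin{equation}\label{eq:support}
i\in\supp(\pos(B,B'))\iff\langle g\eta_{\omega_i},\,g'\eta_{\omega_i}\rangle=0 .
\end{equation}

\subsection{Richardson varieties}\label{sec:rich}
For $v,w\in W$, set
\[
\CR_{v,w}=(B^+\dot wB^+\cap B^-\dot vB^+)/B^+ .
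\]
This set is nonempty if and only if $v\le w$. Over $\BC$, it is then an irreducible variety of dimension $\ell(w)-\ell(v)$; see \cite{De} for finite type and \cite{Ku2} in general.

The points of a Schubert cell have representatives in $G$ that depend polynomially on the coordinates of the cell. Take $\lambda$ regular. On $\CR_{v,w}\times\CR_{v',w'}$, the vector $g'^Tg\,\eta_\lambda$ is then a regular function with values in a finite-dimensional space, and it determines $\pos$ as above. So $\pos$ takes finitely many values there, on locally closed subsets. One value is taken on a dense open subset. We call it the \emph{generic position} and denote it by $\mathbf u(v,w;v',w')$. By \eqref{eq:support}, the condition $\pos=1$ is open.

\subsection{Marsh-Rietsch coordinates}\label{sec:MR}
Let $v\le w$, and let $w=s_{i_1}\cdots s_{i_n}$ be reduced. Put $w_{(a)}=s_{i_1}\cdots s_{i_a}$. The sequence \eqref{eq:sub} is the positive subexpression of \cite[Lemma 3.5]{MR}. It satisfies $v_{(a-1)}\alpha_{i_a}>0$ for all $a$. Put
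\[
J^+=\{a\mid v_{(a-1)}<v_{(a)}\},\qquad J^o=\{a\mid v_{(a-1)}=v_{(a)}\}.
\]
Then $|J^o|=\ell(w)-\ell(v)$. For $t=(t_a)_{a\in J^o}$, define
\[
g(t)=g_1\cdots g_n,\qquad
g_a=\begin{cases}y_{i_a}(t_a),&\text{if }a\in J^o;\\ \dot s_{i_a},&\text{if }a\in J^+.\end{cases}
\]
Moving the factors $\dot s_{i_a}$ to the right, we see that $g(t)\in U^-\dot v$.

We use the following results of \cite[Proposition 5.2 and Theorem 11.3]{MR}, in the generality of \cite[\S2 and \S3]{BH}.
\begin{itemize}
\item The map $t\mapsto g(t)B^+$ is an injection from $(\kk^\times)^{J^o}$ to $\CR_{v,w}(\kk)$. Over $\BC$, its image is therefore dense.
\item Let $K\subset\kk^\times$ be a semifield, that is, a subgroup closed under addition. The image $\CB_{v,w}(K)$ of $K^{J^o}$ does not depend on the reduced expression. For $K=\BR_{>0}$, these sets are the cells of $\CB_{\ge0}$.
\end{itemize}
The product $g_1\cdots g_a$ is of the same kind, for the interval $[v_{(a)},w_{(a)}]$.

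\begin{definition}
The intervals $[v,w]$ and $[v',w']$ are \emph{opposed} if $B$ is opposite to $B'^\perp$ for all $B\in\CB_{v,w}(\BR_{>0})$ and $B'\in\CB_{v',w'}(\BR_{>0})$.
\end{definition}

In finite type this is the relation of \cite{BK}, with the nonpositive cell $\CB_{v',w'}(\BR_{>0})^\perp$ labelled by $[v',w']$.

The next lemma is a form of \cite[Lemma 11.8]{MR}. We include the short proof.

\begin{lem}\label{lem:killed}
If $a\in J^+$, then $e_{i_a}$ annihilates $g_{a+1}\cdots g_n\,\eta_\lambda$.
\end{lem}

\begin{proof}
Let $\mathfrak s_k$ be the sum of the $\fg_\gamma$ with $\gamma>0$ and $v_{(k)}\gamma<0$. Then $e_{i_a}\in\mathfrak s_a$. Note that $\alpha_{i_k}$ does not occur in $\mathfrak s_{k-1}$.

If $k\in J^+$, this gives $\Ad(g_k^{-1})\mathfrak s_{k-1}\subset\mathfrak s_k$. Suppose that $k\in J^o$. If $\gamma$ occurs in $\mathfrak s_{k-1}$ and $\gamma-\alpha_{i_k}$ is a root, then this root is positive and $v_{(k)}$ makes it negative. So $\mathfrak s_{k-1}=\mathfrak s_k$ is stable under $\Ad(g_k^{-1})$. Hence $\Ad(g_{a+1}\cdots g_n)^{-1}e_{i_a}$ lies in $\mathfrak s_n\subset\fn^+$, and the lemma follows.
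\end{proof}

From now on we fix two intervals with reduced expressions as in \S\ref{sec:main}. We write $g'(t')=g'_1\cdots g'_m$ for the Marsh-Rietsch product of the second one.

\section{Positivity of the pairing}\label{sec:3}

In this section, we show that the vanishing of the pairings in \eqref{eq:support} does not depend on the semifield or on the point in the cell. We follow the method of \cite[\S3]{BH}.

\subsection{Monomial vectors}
We write $f_i^{(k)}=f_i^k/k!$. A \emph{monomial vector} in $V(\lambda)$ is a vector of the form $f_{p_1}^{(k_1)}\cdots f_{p_N}^{(k_N)}\eta_\lambda$.

\begin{lem}\label{lem:monomial}
If $\xi$ and $\xi'$ are monomial vectors, then $\langle\xi,\xi'\rangle\in\BN$.
\end{lem}

\begin{proof}
The pairing is an integer, since the divided powers of the $e_i$ and $f_i$ preserve the integral form of $V(\lambda)$. It remains to show that

(a) if $M$ is a product of Chevalley generators of total weight zero and $M\eta_\lambda=c\,\eta_\lambda$, then $c\ge0$.

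Suppose first that the Cartan matrix is symmetric. The matrices of $e_i$ and $f_i$ in the canonical basis of $V(\lambda)$ have nonnegative entries; see \cite[Theorem 22.1.7]{Lu1} and \cite[\S4.1]{BH}. Since $\eta_\lambda$ belongs to this basis, (a) follows.

In general we use folding; see \cite[Proposition 14.1.2]{Lu1} and \cite[\S2]{BH}. There is a symmetric Kac-Moody algebra $\dot\fg$ with a diagram automorphism, whose orbits are indexed by $I$, such that
\[
e_i\mapsto\sum_{p\in i}\dot e_p,\qquad f_i\mapsto\sum_{p\in i}\dot f_p
\]
defines a homomorphism of the derived algebras. Choose a dominant weight $\dot\lambda$ that restricts to $\lambda$. The number $c$ is determined by $\lambda$ and the commutation relations, so it can be computed on the highest weight vector of $V(\dot\lambda)$. The image of $M$ is a sum of products of Chevalley generators of $\dot\fg$. Hence $c\ge0$ by the symmetric case.
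\end{proof}

\subsection{The polynomials $\Delta_i$}
For $i\in I$, set
\[
\Delta_i(t,t')=\langle g(t)\eta_{\omega_i},\,g'(t')\eta_{\omega_i}\rangle .
\]

\begin{prop}\label{prop:positive}
We have $\Delta_i\in\BN[t,t']$.
\end{prop}

\begin{proof}
Let $\xi_a=g_a\cdots g_n\,\eta_{\omega_i}$ for $1\le a\le n+1$. We prove by descending induction on $a$ that

(a) $\xi_a$ is a finite sum of monomial vectors with coefficients in $\BN[t]$.

This is clear for $a=n+1$. If $a\in J^o$, then $\xi_a=\sum_kt_a^kf_{i_a}^{(k)}\xi_{a+1}$, and (a) is preserved.

Let $a\in J^+$. The component $\xi_{a+1,\mu}$ of weight $\mu$ is the sum of the terms of weight $\mu$, so it also has the form described in (a). By Lemma \ref{lem:killed}, it is annihilated by $e_{i_a}$. Put $k=\mu(\alpha_{i_a}^\vee)$. By the representation theory of $SL_2$, we have $\xi_{a+1,\mu}=0$ if $k<0$, and
\[
\dot s_{i_a}\xi_{a+1,\mu}=f_{i_a}^{(k)}\xi_{a+1,\mu}\quad\text{if }k\ge0 .
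\]
Summing over $\mu$, we obtain (a).

The same holds for $g'(t')\eta_{\omega_i}$. The proposition now follows from Lemma \ref{lem:monomial}.
\end{proof}

\begin{cor}\label{cor:constant}
Let $K$ be a semifield contained in a field. If $B\in\CB_{v,w}(K)$ and $B'\in\CB_{v',w'}(K)$, then $\pos(B,B')$ and $\mathbf u(v,w;v',w')$ have the same support.
\end{cor}

\begin{proof}
A nonzero polynomial with coefficients in $\BN$ takes values in $K$ on points with coordinates in $K$, and $0\notin K$. So by \eqref{eq:support}, $i\in\supp(\pos(B,B'))$ if and only if $\Delta_i$ is the zero polynomial. By \eqref{eq:support} at a generic complex point, this is equivalent to $i\in\supp(\mathbf u(v,w;v',w'))$.
\end{proof}

\begin{rem}
The cells of \cite{BH} have Marsh-Rietsch coordinates over an arbitrary semifield, such as the tropical one. By Proposition \ref{prop:positive}, the $\Delta_i$ can be evaluated in these coordinates. The value lies in the semifield unless the sum is empty. So the same criterion applies there.
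\end{rem}

\section{The generic position}\label{sec:4}

In this section, we work over $\BC$, and all the coordinates $t_a$ and $t'_b$ are nonzero. We attach to a point $(t,t')$ the subalgebras
\begin{align*}
\fb_1&=\Ad(g(t))\,\fb^+,&\fn_1&=\Ad(g(t))\,\fn^+,\\
\fb_2&=\Ad(\theta(g'(t')))\,\fb^-,&\fn_2&=\Ad(\theta(g'(t')))\,\fn^-,
\end{align*}
and we put $\fm=\fn_1\cap\fn_2$. The orthogonal of $\fb_k$ is $\fn_k$ for $k=1,2$.

\subsection{Tangent vectors}
Fix a regular dominant weight $\lambda$. For $a\in J^o$, put $Y_a=\Ad(g_1\cdots g_{a-1})f_{i_a}$. Then
\begin{equation}\label{eq:derivative}
\frac{\partial}{\partial t_a}\,g(t)\eta_\lambda=Y_a\,g(t)\eta_\lambda .
\end{equation}

\begin{lem}\label{lem:orbit}
Let $h\in G$ and fix a sign $\pm$. Suppose that the flags $g(\tilde t)B^+$, for $\tilde t$ in a neighbourhood of $t$, lie in one orbit of $hB^\pm h^{-1}$. Then $Y_a\in\Ad(h)\fb^\pm+\fb_1$ for all $a\in J^o$.
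\end{lem}

\begin{proof}
After multiplying $h$ on the right by an element of $B^\pm$, we may assume that $g(t)B^+=h\dot zB^+$ with $z\in W$. The vectors $h^{-1}g(\tilde t)\eta_\lambda$ lie in the sum of the weight spaces with weights in $z\lambda\pm Q^+$. By \eqref{eq:derivative}, so does $Y\dot z\eta_\lambda$, where $Y=\Ad(h^{-1})Y_a$.

Let $Y_\gamma$ be the component of $Y$ in a root space $\fg_\gamma$ that is not contained in $\fb^\pm$. Then $Y_\gamma\dot z\eta_\lambda=0$. Since $\lambda$ is regular, $Y_\gamma\in\Ad(\dot z)\fb^+$. Hence $Y\in\fb^\pm+\Ad(\dot z)\fb^+$, and we apply $\Ad(h)$.
\end{proof}

\begin{lem}\label{lem:conormal}
For $t$ in a dense open set, the following holds. If $X\in\fn_1$ is orthogonal to all the $Y_a$, then
\[
X\in(\fn^+\cap\fn_1)\oplus(\fn^-\cap\fn_1).
\]
\end{lem}

\begin{proof}
Put $\fa^\pm=\fb^\pm+\fb_1$. The flag $g(t)B^+$ is a $B^+$-translate of $\dot wB^+$ and a $B^-$-translate of $\dot vB^+$. The root space decomposition therefore gives

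(a) $\dim\fa^+/\fb_1=\ell(w)$;

(b) $\fg/\fa^-$ has dimension $\ell(v)$, and the invariant form identifies its dual with $\fn^-\cap\fn_1$.

Since $\fa^++\fa^-=\fg$, the inclusion of $\fa^+$ induces an isomorphism
\begin{equation}\label{eq:iso}
\fa^+/(\fa^+\cap\fa^-)\cong\fg/\fa^- .
\end{equation}
In particular, $(\fa^+\cap\fa^-)/\fb_1$ has dimension $\ell(w)-\ell(v)$. We next show that

(c) for generic $t$, the space $\fa^+\cap\fa^-$ is spanned by $\fb_1$ and the $Y_a$.

The $Y_a$ lie in $\fa^+\cap\fa^-$ by Lemma \ref{lem:orbit} with $h=1$. The map $t\mapsto[g(t)\eta_\lambda]$ is an injective morphism to a finite-dimensional projective space. In characteristic $0$, its differential is injective on a dense open set. There the $Y_a$ are linearly independent modulo $\fb_1$, by \eqref{eq:derivative}. Their number is $\ell(w)-\ell(v)$, so (c) is proved.

Now let $X$ be as in the statement. By (c), the linear form $(X,\,\cdot\,)$ vanishes on $\fa^+\cap\fa^-$. By (b) and \eqref{eq:iso}, there is $X^-\in\fn^-\cap\fn_1$ such that $X-X^-$ is orthogonal to $\fa^+$. Since $\fa^+$ contains $\fb^+$ and $\fb_1$, we get $X-X^-\in\fn^+\cap\fn_1$.
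\end{proof}

\subsection{The splitting property}

\begin{prop}\label{prop:split}
For $(t,t')$ in a dense open set, we have
\[
\fm=(\fm\cap\fn^+)\oplus(\fm\cap\fn^-).
\]
\end{prop}

\begin{proof}
We take $(t,t')$ in the open set where $\pos$ has its generic value and where Lemma \ref{lem:conormal} applies to both intervals. Let $X\in\fm$.

For $\tilde t$ near $t$, the position of $g(\tilde t)B^+$ and $g'(t')B^+$ is constant. So the flags $g(\tilde t)B^+$ lie in one orbit of $\theta(g'(t'))B^-\theta(g'(t'))^{-1}$. By Lemma \ref{lem:orbit}, each $Y_a$ lies in $\fb_1+\fb_2$, and hence is orthogonal to $X$. By Lemma \ref{lem:conormal},

(a) $X\in(\fn^+\cap\fn_1)\oplus(\fn^-\cap\fn_1)$.

Exchanging the two intervals replaces the pair $(\fn_1,\fn_2)$ by $(\theta\fn_2,\theta\fn_1)$. Apply (a) to $\theta X$ in that setting, and then apply $\theta$, which exchanges $\fn^+$ and $\fn^-$. We obtain

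(b) $X\in(\fn^+\cap\fn_2)\oplus(\fn^-\cap\fn_2)$.

An element of $\fn^+\oplus\fn^-$ has unique components. By (a) and (b), both components of $X$ lie in $\fn_1\cap\fn_2$.
\end{proof}

\subsection{The local rule}

\begin{prop}\label{prop:key}
Let $u=\mathbf u(v,w;v',w')$. Let $i,j\in I$ be such that $ws_i<w$ and $w's_j<w'$. If $us_i=s_ju$, then $u<us_i$.
\end{prop}

\begin{proof}
Suppose that $us_i<u$. Since $us_iu^{-1}=s_j$, this means that $u\alpha_i=-\alpha_j$.

Take a generic point $(t,t')$, and write $g=g(t)$ and $g'=g'(t')$. Since $\theta(g')^{-1}g\in B^-\dot uB^+$, there is $h\in\theta(g')B^-$ with $gB^+=h\dot uB^+$. Then
\[
\fm=\Ad(h\dot u)\bigoplus_{\gamma>0,\ u\gamma<0}\fg_\gamma .
\]
The root $\alpha_i$ occurs in this sum. Let $\fm_0\subset\fm$ be the subspace of codimension one obtained by omitting it.

Let $\fr_i^+$ be the sum of the positive root spaces other than $\fg_{\alpha_i}$. Let $\fr_j^-$ be the sum of the negative root spaces other than $\fg_{-\alpha_j}$. They are stable under $B^+$ and $B^-$ respectively. Since $u\alpha_i=-\alpha_j$, we have

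(a) $\fm_0=\fm\cap\Ad(g)\fr_i^+=\fm\cap\Ad(\theta(g'))\fr_j^-$.

We now show that

(b) $\fn^+\cap\fn_1\subset\Ad(g)\fr_i^+$ and $\fn^-\cap\fn_2\subset\Ad(\theta(g'))\fr_j^-$.

Write $gB^+=b\dot wB^+$ with $b\in B^+$. Then
\[
\fn^+\cap\fn_1=\Ad(b\dot w)\bigoplus_{\gamma>0,\ w\gamma>0}\fg_\gamma .
\]
The root $\alpha_i$ does not occur here, because $ws_i<w$. This proves the first inclusion. The second follows by applying $\theta$ to the same statement for $g'$ and $j$.

By (a) and (b), both $\fm\cap\fn^+$ and $\fm\cap\fn^-$ are contained in $\fm_0$. By Proposition \ref{prop:split}, $\fm=\fm_0$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:generic}
For all $a$ and $b$, the entry $u_{a,b}$ of the growth diagram equals $\mathbf u(v_{(a)},w_{(a)};v'_{(b)},w'_{(b)})$. In particular, $u_{n,m}=\mathbf u(v,w;v',w')$.
\end{theorem}

\begin{proof}
Write $\mathbf u_{a,b}$ for this generic position. By \S\ref{sec:MR}, we can choose one point $(t,t')$ such that
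\[
(g'_1\cdots g'_b)^T\,g_1\cdots g_a\in B^-\dot{\mathbf u}_{a,b}B^+\quad\text{for all }a,b .
\]
Since $g_1\cdots g_a\in U^-\dot v_{(a)}$, we have $\mathbf u_{a,0}=v_{(a)}$. By transposition, $\mathbf u_{0,b}=(v'_{(b)})^{-1}$.

Let $a,b\ge1$. By \eqref{eq:tits},
\[
\mathbf u_{a,b}\in\{\mathbf u_{a-1,b},\;\mathbf u_{a-1,b}\,s_{i_a}\}\cap\{\mathbf u_{a,b-1},\;s_{j_b}\mathbf u_{a,b-1}\}.
\]
If the intersection has one element, then $\mathbf u_{a,b}$ is its minimum. If it has two elements, then the two sets coincide, so $\mathbf u_{a,b}\,s_{i_a}=s_{j_b}\mathbf u_{a,b}$. We have $w_{(a)}s_{i_a}<w_{(a)}$ and $w'_{(b)}s_{j_b}<w'_{(b)}$. By Proposition \ref{prop:key} for the truncated intervals, $\mathbf u_{a,b}$ is the smaller of the two elements.

Thus the two arrays have the same boundary values and both satisfy \eqref{eq:rule}. The theorem follows.
\end{proof}

\begin{rem}
The rule \eqref{eq:rule} makes sense in any Coxeter group. Our proof that $u_{n,m}$ is independent of the reduced expressions applies only to Weyl groups of symmetrizable Kac-Moody root data.
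\end{rem}

\section{Opposition}\label{sec:5}

In this section, we complete the proof of Theorem \ref{thm:main} and derive the applications.

\subsection{The criterion}

\begin{theorem}\label{thm:support}
Let $K$ be a semifield contained in a field. Let $B\in\CB_{v,w}(K)$ and $B'\in\CB_{v',w'}(K)$. Then
\[
\supp(\pos(B,B'))=\supp(u_{n,m}).
\]
In particular, $[v,w]$ and $[v',w']$ are opposed if and only if $u_{n,m}=1$.
\end{theorem}

\begin{proof}
Combine Corollary \ref{cor:constant} and Theorem \ref{thm:generic}. The identity is the only element with empty support.
\end{proof}

For $J\subset I$, let $W_J$ and $P_J^\pm$ be the standard parabolic subgroups. The points $gP_J^+$ and $\theta(g')P_J^-$ are called opposite if $g'^Tg\in P_J^-P_J^+$. This set is the union of the $B^-\dot uB^+$ with $u\in W_J$. So we have the following consequence.

\begin{cor}\label{cor:parabolic}
In the setting of Theorem \ref{thm:support}, the images of $B$ in $G/P_J^+$ and of $B'^\perp$ in $G/P_J^-$ are opposite if and only if $u_{n,m}\in W_J$.
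\end{cor}

\subsection{Obstructions}
Proposition \ref{prop:split} concerns generic points. By positivity, a part of it holds at every nonnegative point.

\begin{prop}\label{prop:obstruction}
Let $B=g(t)B^+$ and $B'=g'(t')B^+$, with $t$ and $t'$ real and positive. Then $B$ fails to be opposite to $B'^\perp$ if and only if $\fm\cap\fn^+\ne0$ or $\fm\cap\fn^-\ne0$.
\end{prop}

\begin{proof}
At any point, $\dim\fm=\ell(\pos(B,B'))$. This proves the ``if'' part.

Conversely, suppose that $\pos(B,B')\ne1$. By Corollary \ref{cor:constant}, $\fm\ne0$ at a generic complex point. Let $Z^\pm$ be the set of complex points $(t,t')$ with nonzero coordinates at which $\fm\cap\fn^\pm\ne0$. By Proposition \ref{prop:split}, $Z^+\cup Z^-$ is dense.

Let $\mathfrak s$ be the sum of the $\fg_\gamma$ with $\gamma>0$ and $v\gamma<0$. Since $g(t)\in U^-\dot v$, we have $\fn^-\cap\fn_1=\Ad(g(t))\mathfrak s$. So $\fm\cap\fn^-$ is isomorphic to the kernel of
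\[
\mathfrak s\longrightarrow\fg/\fn^-,\qquad X\longmapsto\Ad(g'(t')^Tg(t))X .
\]
This linear map depends polynomially on $(t,t')$, and $\mathfrak s$ is finite-dimensional. Hence $Z^-$ is closed. By symmetry, so is $Z^+$. Therefore every point lies in $Z^+\cup Z^-$.
\end{proof}

\subsection{A duality}\label{sec:duality}

\begin{proof}[Proof of Proposition \ref{prop:flip}]
Suppose that $[v,w]$ and $[v',w']$ are opposed. Choose $gB^+\in\CR_{v,w}$ and $g'B^+\in\CR_{v',w'}$ with $g'^Tg\in B^-B^+$. There is $h\in G$ with $hB^+=gB^+$ and $hB^-=\theta(g')B^-$. Then
\[
h\in B^+\dot wB^+\cap B^-\dot vB^+\cap B^-\dot w'B^-\cap B^+\dot v'B^- .
\]
Taking inverses in the first and fourth conditions, and transposes in the other two, we get
\[
h^{-1}B^+\in\CR_{v'^{-1},w^{-1}},\qquad h^TB^+\in\CR_{v^{-1},w'^{-1}} .
\]
These two varieties are nonempty, so $v'\le w$ and $v\le w'$. We have $\pos(h^{-1}B^+,h^TB^+)=1$, because $(h^T)^Th^{-1}=1$. This is an open condition on an irreducible variety, so the generic position is $1$. By Corollary \ref{cor:constant}, the new intervals are opposed.

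The same operation applied to the new pair returns the original pair. This gives the converse.
\end{proof}

\subsection{Root data of finite type}
The growth diagram involves only the Coxeter system. So two root data with the same Coxeter system have the same opposition relation.

For the rest of the paper we assume that $W$ is finite. Let $\mathcal O(G)$ be the space of pairs $(B,B')\in\CB_{\ge0}\times\CB_{\ge0}$ such that $B$ is opposite to $B'^\perp$. Each such pair determines a maximal torus.

\begin{cor}\label{cor:dual}
The space $\mathcal O(G)$ is the union of the products of cells whose growth diagram ends in $1$. If $G^\vee$ has the dual root system, there is a homeomorphism $\mathcal O(G)\cong\mathcal O(G^\vee)$ that preserves the labels of the cells.
\end{cor}

\begin{proof}
The first statement is Theorem \ref{thm:support}. By \cite{GKL}, $\CB_{\ge0}$ is a regular CW complex. By \cite{Ri2}, its cells are ordered by inclusion of Bruhat intervals. A regular CW complex is determined by its face poset, up to a cell-preserving homeomorphism. So there is such a homeomorphism between the nonnegative flag manifolds of $G$ and $G^\vee$. Its square maps $\mathcal O(G)$ onto $\mathcal O(G^\vee)$, by the first statement.
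\end{proof}

\begin{rem}\label{rem:minuscule}
The torus fixed points in the closure of $\CR_{v,w}$ are the $\dot zB^+$ with $z\in[v,w]$. Suppose that $z\omega_i=z'\omega_i$ for some $z\in[v,w]$ and $z'\in[v',w']$. The pairing in \eqref{eq:support} is then nonzero at a point of the closure, so $\Delta_i\ne0$.

If $\omega_i$ is minuscule, the converse holds. Indeed, every weight of $V(\omega_i)$ is then extremal, and a limit under the torus shows that each weight occurring in $g(t)\eta_{\omega_i}$ is of the form $z\omega_i$ with $z\in[v,w]$. In type $A$, this gives the test by maximal parabolic quotients; compare \cite{BK}.
\end{rem}

\subsection{Examples}\label{sec:examples}

\begin{example}\label{ex:A2}
Let $G=SL_3$. We display two growth diagrams, with rows indexed by $a$ and columns by $b$:
\[
\begin{pmatrix}1&1&s_2\\ 1&1&1\\ s_1&1&1\end{pmatrix},
\qquad
\begin{pmatrix}1&s_2&s_2\\ s_1&s_2s_1&s_2s_1\\ s_1&s_2s_1&s_2s_1\end{pmatrix}.
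\]
The first belongs to $[s_1,s_2s_1]$ and $[s_2,s_1s_2]$. These intervals are disjoint and opposed. The second belongs to $[s_1,s_1s_2]$ and $[s_2,s_2s_1]$. Here $g=\dot s_1y_2(t)$, $g'=\dot s_2y_1(t')$ and
\[
g'^Tg=\begin{pmatrix}0&tt'-1&t'\\ 0&t&1\\ -1&0&0\end{pmatrix}.
\]
The position is $s_2s_1$ if $tt'\ne1$, and it is $s_1s_2s_1$ if $tt'=1$. So the position itself can vary on a product of positive cells.
\end{example}

In the next two examples $G$ has type $D_4$. The simple roots are
\[
\alpha_1=\epsilon_1-\epsilon_2,\quad\alpha_2=\epsilon_2-\epsilon_3,\quad\alpha_3=\epsilon_3-\epsilon_4,\quad\alpha_4=\epsilon_3+\epsilon_4 .
\]

\begin{example}
Let $z=s_3s_4s_2$. It is minimal in $W_{\{1,2\}}z$, and $z\omega_2=\alpha_1+\alpha_2$. Consider the intervals $[s_1z,s_2s_1z]$ and $[s_2z,s_1s_2z]$.

Their Marsh-Rietsch products are $y_2(t)\dot s_1\dot z$ and $y_1(t')\dot s_2\dot z$. So $g'^Tg=\dot z^{-1}M\dot z$, where $M$ lies in the big cell of the subgroup $SL_3$, by the first diagram in Example \ref{ex:A2}. Since $z^{-1}$ keeps $\alpha_1$ and $\alpha_2$ positive, $g'^Tg\in B^-B^+$. Thus the intervals are opposed.

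However, their images in $W\omega_2$ are $\{\pm\alpha_2\}$ and $\{\pm\alpha_1\}$, which are disjoint. So the test by maximal parabolic quotients is not necessary for opposition.
\end{example}

\begin{example}
Let $H\subset G$ be generated by the root subgroups for $\pm\epsilon_1\pm\epsilon_2$ and $\pm\epsilon_3\pm\epsilon_4$. It has type $A_1^4$, and its longest element is $w_0=-1$. Let
\[
v=s_2s_3s_4s_2,\qquad v'=s_2s_1s_3s_2 .
\]
Both $v^{-1}$ and $v'^{-1}$ keep the four positive roots of $H$ positive. Hence the orbit $H\dot vB^+$ is a product of four projective lines, and an open subset of it lies in $\CR_{v,w_0v}$. This variety has dimension $8-4=4$. Being irreducible, it is contained in the orbit. The same holds for $v'$.

We have $v\omega_1=\epsilon_1$ and $v'\omega_1=\epsilon_3$. So $g(t)\eta_{\omega_1}$ involves only the weights $\pm\epsilon_1,\pm\epsilon_2$, while $g'(t')\eta_{\omega_1}$ involves only $\pm\epsilon_3,\pm\epsilon_4$. Thus $\Delta_1=0$, and the intervals $[v,w_0v]$ and $[v',w_0v']$ are not opposed.

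On the other hand, let $\lambda$ be any dominant weight. The convex hull of the $z\lambda$ with $z\in[v,w_0v]$ contains $v\lambda$ and $-v\lambda$, and hence contains $0$. The same holds for the second interval. So the two polytopes meet for every $\lambda$, and this is not sufficient for opposition.
\end{example}

\end{document}
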